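\documentclass[preprint,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Validity and Breakdown of the Minimum Growth Rate in Stochastic Processes with Asymmetrically Multiplicative Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study processes in which two randomly chosen particles with quantities $x\ge y$ leave an interaction with $x'=c\{(1-a)x+by\}$ and $y'=d\{ax+(1-b)y\}$. A formal theory of Fujihara, Ohtsuki, and Yamamoto relates the growth rate $\gamma$ to the exponent $s$ of the power-law tail, and fixes both by a principle of minimum growth rate whenever $s\le1$. We prove that the validity of this principle is decided by the sign of $\Delta=(c-d)(1-a-b)$. It holds for $\Delta\ge0$, and for $\Delta>0$ it even extends to a range with $s>1$. It fails on an interval of every ray $c/d=\mathrm{const}$ with $\Delta<0$. For nearly greedy exchange we obtain the leading behavior of the true exponent in closed form. It involves the dilogarithm of $b$ and can exceed the predicted value by an arbitrarily large factor. These results rest on a rigorous derivation of the transcendental equation and of the growth rates of all moments. For greedy exchange we prove the $1/(zt)$ law, find a non-Gaussian limit law at the edge of its range, and identify the far tail.
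\end{abstract}

\maketitle

\section{Introduction}

Power laws that appear without any tuning of parameters call for a mechanism that selects the exponent. Kinetic models with binary interactions are among the few systems in which this selection can be analyzed exactly.

In inelastic Maxwell models, the exponent $s$ of the tail of the probability distribution function (PDF) solves a transcendental equation \cite{EB,BK}. The equation contains the growth rate $\gamma$, which is usually read off from a closed moment equation. For symmetric linear interactions, ben-Avraham \textit{et al.} \cite{BBLR} found that when this moment diverges, $\gamma$ is the smallest value for which the equation has a root. This is the principle of minimum growth rate. It was later derived for the same model from moment inequalities \cite{FOYmin}. There is now a detailed rigorous theory of linear collision rules \cite{BCG,BL,BBM,BKM}, based on the Fourier transform and on branching random walks.

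In economic exchange, the outcome of a trade depends on which party is richer. Ispolatov \textit{et al.} \cite{IKR} studied greedy exchange, where the richer party always gains. Fujihara, Ohtsuki, and Yamamoto \cite{FOY,FOYrev} introduced asymmetrically multiplicative interactions (AMI), a family with four parameters that contains both the symmetric and the greedy rule. They obtained its transcendental equation by a formal expansion. For generic parameters and $s>1$, the equation contains an integral that had to be measured in simulations, and the root was chosen by assuming continuity in the parameters. For $s\le1$ they adopted the principle of minimum growth rate. The AMI rule is not linear in the unordered pair of quantities, so the rigorous theory above does not apply. Some other rank-dependent rules can be reduced to linear ones \cite{JS}, but we know of no such reduction for AMI.

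Here we decide when the principle is true for AMI. The answer is given by the sign of
\begin{equation}
\Delta=(c-d)(1-a-b),
\end{equation}
which is positive when a unit held by the richer particle contributes more to $x'+y'$ than a unit held by the poorer one. We also compute $s$ in a limit where the principle fails. In the language of front propagation, the two alternatives are pulled and pushed fronts \cite{Stokes,vS}. We borrow several ideas from that field: minimal speeds of monotone systems \cite{Weinberger,Yagisita}, barriers built from perturbed waves \cite{FM}, and Tauberian analysis of wave tails \cite{CC}.

Section~II constructs the similarity solution and derives the transcendental equation. Section~III contains the main results, Theorems~\ref{t:sign} and \ref{t:explicit}. Section~IV summarizes them and lists what remains open. Greedy exchange is treated in the Appendix.

\section{Transcendental equation}

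We write the interaction as $x'=p_1x+q_1y$, $y'=p_2x+q_2y$ for $x\ge y$, where
\begin{equation}
p_1=c(1-a),\quad q_1=cb,\quad p_2=da,\quad q_2=d(1-b).
\end{equation}
Thus $\Delta=p_1+p_2-q_1-q_2$. Until the Appendix, $0<a<1$, $0\le b\le1$, and $c,d>0$. We put $p_-=\min p_i>0$ and $p_+=\max p_i$. The letter $C$ denotes positive constants.

For a random variable $X\ge0$, let $X_>\ge X_<$ be the ordered pair of two independent copies. Let $Z(X)$ equal $Z_i=p_iX_>+q_iX_<$ with probability $1/2$ for each $i$. We call $u(x)=\PP(\ln X>x)$ the tail of $X$, and denote the tail of $Z(X)$ by $Q[u]$. The master equation of Ref.~\cite{FOY} says that the tail of the quantity $X_t$ of a particle obeys
\begin{equation}
\partial_tu+u=Q[u].\label{master}
\end{equation}
Its solution has the usual tree representation \cite{McKean}. One grows a binary tree at unit branching rate for a time $t$, puts independent copies of $X_0$ on the leaves, and applies the rule at each vertex. Each $Z_i$ is homogeneous and nondecreasing in both inputs.

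Let $u,w$ be the tails of two laws $\mu,\nu$. By symmetry in the two inputs, $\mu\otimes\mu-\nu\otimes\nu$ may be replaced by $(\mu-\nu)\otimes(\mu+\nu)$ in $Q[u]-Q[w]$. Fix the second input $y$. The event $Z_i>e^x$ either does not depend on the first input $z$ or has the form $\ln z>\tau_i(x,y)$. Let $B_i(x)$ be the set of $y$ of the latter kind. Then
\begin{equation}
Q[u](x)-Q[w](x)=\frac12\sum_i\int_{B_i(x)}(u-w)(\tau_i(x,y))\,(\mu+\nu)(dy),
\qquad B_i(x)\subset\{p_iy\le e^x\}.\label{diff}
\end{equation}
In particular $Q[u]-Q[w]\le2\sup(u-w)_+$, and Gronwall's inequality gives a comparison principle. A subsolution of the Duhamel form of Eq.~(\ref{master}) stays below a supersolution if it starts below it.

For the moments, direct substitution gives
\begin{gather}
\E Z(X)^r-\E X^r=\lambda(r)\E X^r+h_X(r),\qquad \lambda(r)=p_1^r+p_2^r-1,\label{mom}\\
h_X(r)=\tfrac12\E\big[X_>^rH_r(X_</X_>)\big],\qquad
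H_r(y)=\sum_i\big\{(p_i+q_iy)^r-p_i^r(1+y^r)\big\}.
\end{gather}
On $[0,1]$ we have $|H_r(y)|\le Cy^{\min(1,\mathrm{Re}\,r)}$, locally uniformly in $\mathrm{Re}\,r>0$. Hence
\begin{equation}
|h_X(r)|\le C\,\E X^{\mathrm{Re}\,r-\delta}\,\E X^\delta
\qquad(0<\delta<\min(1,\mathrm{Re}\,r)).\label{hbound}
\end{equation}

If $p_+\ne1$, the function $r\lambda'(r)-\lambda(r)$ increases strictly from $-1$ and has one zero $s_*$:
\begin{equation}
\sum_ip_i^{s_*}(1-s_*\ln p_i)=1,\qquad
\gamma_*:=\inf_{r>0}\frac{\lambda(r)}r=\frac{\lambda(s_*)}{s_*}.\label{star}
\end{equation}
The ratio $\lambda(r)/r$ decreases up to $s_*$ and increases afterwards, to $\infty$ if $p_+>1$ and to $0$ if $p_+<1$. If $p_+=1$, it decreases to $0$, and we set $s_*=\infty$ and $\gamma_*=0$. The principle of minimum growth rate is the assertion
\begin{equation}
s\le1\quad\Longrightarrow\quad\gamma=\gamma_*,\ \ s=s_*.\label{principle}
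\end{equation}
To test it, we first give $\gamma$ and $s$ a precise meaning.

\begin{theorem}\label{t:base}
There is a number $\gamma\ge\gamma_*$ with the following properties, where
$s=\inf\{r>s_*:\lambda(r)>\gamma r\}\in[s_*,\infty]$.

(i) Equation~(\ref{master}) has a similarity solution $e^{\gamma t}\xi$ with $0<\xi<\infty$, and none with a smaller rate. If $p_+\le1$ and $\gamma\ge0$, then $s=\infty$ and all positive moments of $\xi$ are finite. Otherwise $s$ is the largest root of
\begin{equation}
\gamma s=\{c(1-a)\}^s+\{da\}^s-1,\label{trans}
\end{equation}
and the PDF of $\xi$ satisfies $\Psi(z)\sim Cz^{-1-s}(\ln z)^j$ as $z\to\infty$. Here $j=1$ if $\gamma=\gamma_*$ and $h_\xi(s_*)\ne0$, and $j=0$ otherwise.

(ii) The quantities $\gamma$ and $s\in(0,\infty]$ are continuous in $(a,b,c,d)$.

(iii) If $\PP(X_0>0)>0$ and $\E X_0^r<\infty$ for all $0<r<s$, then $t^{-1}\ln X_t\to\gamma$ in probability.

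(iv) If moreover all positive moments of $X_0$ are finite, then
\begin{equation}
\lim_{t\to\infty}\frac1t\ln\E X_t^r=
\begin{cases}\gamma r,&0<r\le s,\\ \lambda(r),&r\ge s.\end{cases}
\end{equation}
\end{theorem}

The proof takes five steps.

\textit{Step 1: the similarity solution.} Let $K\ge6$. Let $T$ be exponential with mean one, and let $I$ equal $0$ with probability $1/K$ and $1$ otherwise, independently of each other and of $Z$. Put $\varphi(z)=z/(1+z)$. For a law on $[0,K]$ with $\E\varphi(X)=1/2$, consider
\begin{equation}
X\longmapsto\min\big\{K,\ e^{-vT}\min(K,IZ(X))\big\}.\label{trunc}
\end{equation}
We have $\PP(Z>0)\ge3/4$. The mean of $\varphi$ under the image law is continuous in $v$. It tends to $0$ as $v\to\infty$ and to at least $\frac34\frac{K-1}{K+1}>\frac12$ as $v\to-\infty$, and it decreases strictly wherever it is below its supremum. So exactly one $v$ makes it $1/2$, and this $v$ depends continuously on the law of $X$. The Schauder--Tychonoff theorem gives a fixed point $\xi_K$ with a rate $v_K$.

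On $T>t$, the image of $\xi_K$ has the law of $\min(K,e^{-v_Kt}\xi_K)$, because $T$ has no memory. On $T\le t$ it is at most $e^{-v_KT}Z$. Thus $e^{v_Kt}\xi_K$ is a subsolution. Since the mean of a solution grows at a bounded rate, $v_K\le C$. The normalization gives $\PP(\xi_K>1/10)\ge2/5$, and so $\PP(Z>p_-/10)\ge16/25$. If $v_K\to-\infty$ along a sequence $K\to\infty$, then $\liminf\E\varphi(\xi_K)\ge16/25$, which is false.

Along a subsequence, therefore, $v_K$ tends to a finite limit $\gamma$, and $\xi_K$ converges in law on $[0,\infty]$ to a solution of
\begin{equation}
\xi\overset{d}{=}e^{-\gamma T}Z(\xi).\label{fixed}
\end{equation}
Each of $\PP(\xi=0)$ and $\PP(\xi<\infty)$ equals its own square. As $\E\varphi(\xi)=1/2$, we get $0<\xi<\infty$. By Eq.~(\ref{fixed}), $e^{\gamma t}\xi$ solves Eq.~(\ref{master}).

For any nonzero solution, $\pi(t)=\PP(X_t=0)$ obeys $\pi'=\pi^2-\pi$ and tends to zero. Now $\xi_K$ is bounded and $\PP(\xi_K=0)\ge1/K$, so at some time $X_t$ dominates a positive multiple of $\xi_K$. Since $\PP(\xi_K=0)\to0$, comparison gives
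\begin{equation}
\PP(X_t>e^{vt})\to1\qquad(v<\gamma).\label{lower}
\end{equation}
Let $X_t^\circ$ start from the values $0$ and $1$ with equal probability. Any tail $w$ with $w(-\infty)=1$ and $w(\infty)=0$ dominates this initial law after a shift. Consequently,
\begin{equation}
w(x-vt)\text{ is a supersolution}\quad\Longrightarrow\quad v\ge\gamma.\label{super}
\end{equation}
This proves that $\gamma$ is the least similarity rate. Comparison with $e^{\gamma t}\xi$ also gives $t^{-1}\ln X_t^\circ\to\gamma$ in probability.

\textit{Step 2: the tail.} Let $\sigma=\sup\{r:\E\xi^r<\infty\}$. For nondecreasing $g\ge0$ and $R>0$,
\begin{equation}
\E g(X_<)\le g(R)+\PP(X>R)\,\E g(X).\label{min}
\end{equation}
Take $g(z)=\min(z,N)^r$, with $r$ so small that $\E\min(1,p_-e^{-\gamma T})^r\ge3/4$, and take $R$ with $\PP(\xi>R)\le1/3$. Equations~(\ref{fixed}) and (\ref{min}) give
\[
\E g(\xi)\ge\tfrac34\E g(\xi_>)\ge\tfrac34\big\{\tfrac53\E g(\xi)-R^r\big\}.
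\]
Thus $\E g(\xi)\le3R^r$ for all $N$, and $\sigma>0$.

Next suppose that $\lambda(r)<\gamma r$. For $\eta>0$ and large $K$, Eq.~(\ref{trunc}) gives
\[
(1+v_Kr)\E\xi_K^r\le\E Z(\xi_K)^r\le(1+\eta)(1+\lambda(r))\E\xi_K^r+C_\eta\E(\xi_K)_<^r.
\]
Choose $\eta$ small and apply Eq.~(\ref{min}) with $R$ large. The laws of $\xi_K$ are tight, so $\E\xi_K^r$ stays bounded. Hence
\begin{equation}
\lambda(r)<\gamma r\quad\Longrightarrow\quad\E\xi^r<\infty.\label{steep}
\end{equation}

For $0<\mathrm{Re}\,r<\sigma$, Eq.~(\ref{fixed}) yields $(1+\gamma r)\E\xi^r=\E Z^r$, that is,
\begin{equation}
\{\gamma r-\lambda(r)\}\,\E\xi^r=h_\xi(r).\label{mellin}
\end{equation}
If $\sigma<\infty$, Eq.~(\ref{hbound}) shows that $h_\xi$ is holomorphic in a strictly wider strip. By Landau's theorem \cite{Widder}, the Laplace transform of a positive measure is singular at its abscissa of convergence. Therefore $\lambda(\sigma)=\gamma\sigma$.

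Suppose that $p_+\le1$ and $\gamma\ge0$, so that $\gamma\ge\gamma_*$. Either Eq.~(\ref{steep}) applies to all large $r$, or $p_+=1$, $\gamma=0$, and there is no root. In both cases $\sigma=s=\infty$.

Suppose instead that $p_+>1$ or $\gamma<0$. For real $r<\sigma$ we have $1+\gamma r\ge p_+^r/2$, which fails for large $r$. So $\sigma$ is a finite root, $\gamma\ge\gamma_*$, and $\gamma\ne0$. By Eq.~(\ref{steep}), $\sigma$ is the largest root $s$. At the other points of the line $\mathrm{Re}\,r=s$,
\[
|1+\gamma r|>1+\gamma s\ge|p_1^r+p_2^r|.
\]
Since $\lambda''>0$, the only singularity of $\E\xi^r$ on this line is a pole at $s$ of order $j+1$, with $j$ as stated.

We now use the Ikehara--Delange theorem \cite{Delange}. Let $W$ be nondecreasing. If $\int_0^\infty e^{-\zeta x}dW(x)$ converges for $\mathrm{Re}\,\zeta>1$ and is holomorphic on $\mathrm{Re}\,\zeta=1$ apart from a pole of order $j+1$ at $1$, then $W(x)\sim Cx^je^x$. We apply it to $W(x)=\E[\xi^{s+1};0<\ln\xi\le x]$. An integration by parts gives, for the tail of $\xi$,
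\[
u(x)=\int_x^\infty e^{-(s+1)y}dW(y)\sim(C/s)x^je^{-sx}.
\]
The same argument for $Z$ gives $Q[u]\sim(1+\gamma s)u$. Since $-\gamma u'=Q[u]-u$, we obtain $-u'\sim su$. This proves (i).

\textit{Step 3: continuity.} A small change of the parameters changes each $Z_i$ by a factor between $e^{-\eta}$ and $e^\eta$, with $\eta$ small. It changes $\ln X_t^\circ$ by at most $\eta n_t$, where $n_t$ is the height of the tree. The sum of $e^{\mathrm{depth}}$ over the leaves has mean $e^{(2e-1)t}$, so $\PP(n_t>5t)\to0$. Thus $\gamma$ changes by at most $5\eta$.

Furthermore, $s<r$ holds exactly when $r\lambda'(r)>\lambda(r)>\gamma r$. Likewise, $s>r$ holds exactly when $r\lambda'(r)<\lambda(r)$ or $\lambda(r)<\gamma r$. Both conditions are open, which proves (ii).

\textit{Step 4: an upper barrier.} First let $\gamma\ne0$. By Eq.~(\ref{fixed}), $\ln\xi$ has the continuous density
\[
\rho(x)=-u'(x)=|\gamma|^{-1}\E\big[e^{-(\ln Z-x)/\gamma};\ (\ln Z-x)/\gamma>0\big].
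\]
It is positive everywhere. Indeed, if $\gamma>0$ and $Z$ were bounded, $\xi$ and $Z$ would have the same essential supremum, which forces $\max(p_i+q_i)=1$. No solution could then exceed its initial maximum, whereas $e^{\gamma t}\xi$ does. For $\gamma<0$ the same argument applies to the infimum.

Fix $v>\gamma$ and choose $r<s$ with $\lambda(r)<vr$. This $r$ can be taken arbitrarily close to $s$. Put $\chi(x)=1/(1+e^{rx})$ and $w=\min(1,u+\delta\chi)$. Then $w(x-vt)$ is a supersolution provided that
\begin{equation}
Q[w]-Q[u]\le(v-\gamma)\rho+\delta(\chi-v\chi').\label{barrier}
\end{equation}
By Eq.~(\ref{diff}), the left side is at most $2\delta\,\PP(p_-\xi\le e^x)$. So Eq.~(\ref{barrier}) holds for $x\le-R$, with $R$ independent of $\delta$.

For large $x$, split the integral (\ref{diff}) at $y=\eta e^x$, with $\eta$ small. Below this point $e^{\tau_i}=(e^x-q_iy)/p_i$. The part above it has mass at most $2w(x+\ln\eta)$. Since $u(x)=o(e^{-rx})$,
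\[
Q[w]-Q[u]\le\delta e^{-rx}\Big\{\sum_ip_i^r(1-q_i\eta)^{-r}+2\delta\eta^{-r}+o(1)\Big\}.
\]
On the other hand, $\chi-v\chi'=\{1+vr+o(1)\}e^{-rx}$ and $1+vr>p_1^r+p_2^r$. Choosing $\eta$ small and then $R$ large, we get Eq.~(\ref{barrier}) for $x\ge R$ and all small $\delta$. On $[-R,R]$ it holds for small $\delta$ because $\rho$ is bounded below.

The function $w$ equals one far to the left and is of order $e^{-rx}$ on the right. A shift of it therefore dominates the initial tail, and
\begin{equation}
\PP(X_t>ze^{vt})\le Cz^{-r}.\label{upper}
\end{equation}
If $\gamma=0$, then $s=\infty$, and we increase $c$ and $d$ by a common factor. This increases $X_t$. By Step 3 and the bound $\gamma\ge\gamma_*$, the new growth rate takes arbitrarily small positive values, while $s_*$ stays away from zero. So Eq.~(\ref{upper}) holds for every $v>0$ and a fixed small $r$. Together with Eq.~(\ref{lower}), this proves (iii).

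\textit{Step 5: moments.} Let $\Lambda(r)=\limsup t^{-1}\ln\E X_t^r$. It is finite because $Z^r\le C(X_>^r+X_<^r)$, and $\Lambda(r)/r$ is nondecreasing. Equations~(\ref{mom}) and (\ref{hbound}) give $\Lambda(r)\le\max\{\lambda(r),\Lambda(r-\delta)+\Lambda(\delta)\}$. Since $\Lambda(r-\delta)\le(1-\delta/r)\Lambda(r)$,
\begin{equation}
\Lambda(r)\le\max\{\lambda(r),\ r\Lambda(\delta)/\delta\}.\label{convex}
\end{equation}
By Eq.~(\ref{upper}), $\Lambda(\delta)\le\gamma\delta$ for small $\delta$. Together with the monotonicity of $\Lambda(r)/r$, this gives both upper bounds in (iv). The lower bound $\gamma r$ follows from Eq.~(\ref{lower}).

For the remaining bound, let $s<r'<r$ and $\lambda_\eta(r)=(1-\eta)(p_1^r+p_2^r)-1$. Define
\[
\psi(t,z)=\big(z^re^{-\lambda_\eta(r)t}-z^{r'}e^{-\lambda_\eta(r')t}\big)_+.
\]
This function is nondecreasing in $z$ and satisfies $\partial_t\psi-\psi+(1-\eta)\sum_i\psi(t,p_iz)\ge0$. It vanishes for $z\le e^{vt}$, where $v=\{\lambda_\eta(r)-\lambda_\eta(r')\}/(r-r')$ exceeds $\gamma$ for small $\eta$.

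For large $t$, (iii) gives $\PP(p_+X_t>e^{vt})\le2\eta$. As the tail of $X_>$ is $2u-u^2$, it follows that
\[
\E\psi(t,Z(X_t))\ge(1-\eta)\sum_i\E\psi(t,p_iX_t).
\]
Hence $\E\psi(t,X_t)$ is eventually nondecreasing. It is also eventually positive. If $p_+>1$, then $X_t$ is unbounded. If $p_+<1$, then $v<0$ and a particle avoids all interactions with positive probability. So $\liminf e^{-\lambda_\eta(r)t}\E X_t^r>0$, and $\eta\to0$ completes the proof. $\square$

\section{Growth rate and Exponent}

By a ray we mean a set of parameters $(a,b,\omega c,\omega d)$ with $0<\omega<\infty$. The sign of $\Delta$ is constant on it. By Eq.~(\ref{star}), $s_*>1$ is equivalent to $\sum_ip_i(1-\ln p_i)>1$. This sum is strictly concave in $\omega$, tends to $0$ and $-\infty$ at the two ends, and exceeds one when $p_+=1$. Each ray thus has exactly two points with $s_*=1$, and $s_*>1$ between them.

\begin{theorem}\label{t:sign}
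The principle (\ref{principle}) holds everywhere on a ray if and only if $\Delta\ge0$. More precisely:

(i) If $\Delta\ge0$ and $s_*\le1$, then $\gamma=\gamma_*$ and $s=s_*$. Moreover $j=1$, unless $\Delta=0$ and $s_*=1$.

(ii) If $\Delta=0$ and $s_*>1$, then $\gamma=\lambda(1)$.

(iii) Every point with $\Delta>0$ and $s_*=1$ has a neighborhood in which $\gamma=\gamma_*$, $s=s_*$, and $j=1$.

(iv) If $\Delta<0$ and $s_*\ge1$, then $\gamma>\gamma_*$. Every ray with $\Delta<0$ contains an open interval on which $\gamma>\gamma_*$ and $s_*<s<1$.
\end{theorem}

The proof uses a sign test. Let $s_*<\infty$. If $\gamma>\gamma_*$, then $s>s_*$, and Eq.~(\ref{mellin}) gives $h_\xi(s_*)>0$. If $\gamma=\gamma_*$, it gives $h_\xi(r)<0$ for $r<s_*$, so $h_\xi(s_*)\le0$. Hence
\begin{equation}
\gamma>\gamma_*\iff h_\xi(s_*)>0.\label{test}
\end{equation}
The parameter $\Delta$ enters through $H_1(y)=-\Delta y$, that is,
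\begin{equation}
h_\xi(1)=-\tfrac12\Delta\,\E\xi_<.\label{hone}
\end{equation}

\subsection{Case I : $\Delta=0$}

This case comprises $c=d$ and $a+b=1$. If $s_*>1$, then $\E\xi<\infty$, and Eqs.~(\ref{mellin}) and (\ref{hone}) prove (ii).

We prove (i) for all $\Delta\ge0$ at once. The substitution $(a,b,c,d)\to(1-a,1-b,d,c)$ only exchanges the two outputs, so we may assume $c\ge d$ and $a+b\le1$. For $0<r,y\le1$, put $U=1-a+by$ and $V=a+(1-b)y$. Then
\begin{align}
H_r(y)={}&d^r\big[U^r+V^r-\{(1-a)^r+a^r\}(1+y^r)\big]\nonumber\\
&+(c^r-d^r)\big[U^r-(1-a)^r(1+y^r)\big].
\end{align}
The second bracket is nonpositive because $U\le(1-a)(1+y)$.

For the first bracket, note that $U^r+V^r-(1-a)^r-a^r$ is the sum of the integrals of the nonincreasing function $rz^{r-1}$ over $[1-a,U]$ and $[a,V]$. These intervals have lengths $by$ and $(1-b)y$. Since $y\le1$, at least one of $1-a\ge(1-b)y$ and $a\ge by$ holds. In either case the two intervals can be moved to the left so that they tile $[0,y]$. The sum is therefore at most $y^r$, and
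\begin{equation}
H_r(y)\le-d^r\{(1-a)^r+a^r-1\}y^r.
\end{equation}
This is negative for $r<1$. Equations~(\ref{test}) and (\ref{hone}) now prove (i). In particular, $\gamma$ and $s$ do not depend on $b$ when $c=d$, as predicted in Ref.~\cite{FOY}.

\subsection{Case II : $\Delta>0$}

Fix a point with $s_*=1$ and $\Delta=\Delta_0>0$. There $\gamma=\gamma_*$ by (i). By continuity, $\lambda(3/4)-3\gamma/4$ has a positive lower bound nearby. Scale $\xi$ so that $\E\xi^{3/4}=1$. Since $H_r(y)\ge-(p_1^r+p_2^r)y^r$, Eq.~(\ref{mellin}) gives $\E\xi_<^{3/4}\ge m$ nearby, with a constant $m>0$.

The function $\{H_r(y)+\Delta_0y^r\}/y^{r/2}$, extended by zero at $y=0$, is jointly continuous in $y\in[0,1]$, in $r$ near $1$, and in the parameters. It vanishes identically at the chosen point with $r=1$. Given $\eta>0$, we therefore have $H_r(y)\le-\Delta_0y^r+\eta y^{r/2}$ at $r=s_*$ in a small neighborhood. By Jensen's inequality,
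\begin{equation}
2h_\xi(s_*)\le-\Delta_0\E\xi_<^{s_*}+\eta(\E\xi^{s_*/2})^2\le-\Delta_0m^{4s_*/3}+\eta.
\end{equation}
This is negative for small $\eta$, and (iii) follows.

Thus Eq.~(\ref{star}) gives $\gamma$ and $s$ exactly on an open set with $s>1$, where Ref.~\cite{FOY} needed numerical input. That input was the Gini coefficient $A=1-\E\xi_</\E\xi$. On this set, Eqs.~(\ref{mellin}) and (\ref{hone}) give it in closed form as $A=1-2\{\lambda(1)-\gamma_*\}/\Delta$.

\subsection{Case II$'$ : $\Delta<0$}

If $s_*>1$, Eqs.~(\ref{mellin}) and (\ref{hone}) give $\gamma>\lambda(1)>\gamma_*$. If $s_*=1$, Eqs.~(\ref{test}) and (\ref{hone}) give $\gamma>\gamma_*$, and so $s>1$. It follows that $s_*<1$ at every point where $s=1$.

On a given ray, $s=\infty$ at the point where $p_+=1$. As $\omega\to\infty$, the moment of order $1/2$ grows at a rate at most $C\omega^{1/2}$, so $\gamma\le C\omega^{1/2}$. But $\lambda(1)$ grows linearly in $\omega$, and $s_*<1$. Hence $s<1$ for large $\omega$.

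By continuity there is a largest $\omega$ with $s=1$, and there $s_*<1$. On an interval just beyond it we have $s_*<s<1$, and hence $\gamma>\gamma_*$. This completes the proof of Theorem~\ref{t:sign}. $\square$

\subsection{Case II$'$ near the greedy limit}

The failure of the principle can be arbitrarily large. Fix $0<b<1$ and $c\ne1$, and put
\begin{gather}
\ell=\ln c,\qquad D=\frac{\ell^2}2,\qquad\epsilon=\ln\frac{d(1-b)}c,\qquad L=\ln\frac1a,\label{not1}\\
\theta=\frac1D\int_0^\infty\ln(1+be^{-z})\,dz=-\frac{\mathrm{Li}_2(-b)}D,\qquad
J=\frac1{1-e^{-\theta}}-\frac1\theta.\label{not2}
\end{gather}
The number $J$ is the mean of $z\in[0,1]$ under the weight $e^{\theta z}$. It lies in $(1/2,1)$ and increases strictly with $b$.

\begin{theorem}\label{t:explicit}
Let $a\to0$ and $\epsilon\to0$, in any manner. Then $s_*\sim2\ln L/L$, whereas
\begin{equation}
s\sim\max\Big\{\frac{2\ln L}L,\ \frac{J\epsilon}D\Big\},\qquad\gamma-\ln c\sim Ds.\label{explicit}
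\end{equation}
\end{theorem}

For example, $\epsilon=L^{-1/2}$ gives $s\to0$ and $s/s_*\to\infty$. In the proof, $\beta$ denotes the maximum in Eq.~(\ref{explicit}).

\textit{The function $\lambda$.} For small $r$,
\begin{gather}
\lambda(r)/r=\ell+Dr+O(r^2+a)+p_2^r/r,\label{lam0}\\
r\lambda'(r)-\lambda(r)=\{D+o(1)\}r^2-p_2^r(1-r\ln p_2).
\end{gather}
At $r=k\ln L/L$, the two terms in the last line have sizes $L^{-2+o(1)}$ and $L^{-k+o(1)}$. Hence $s_*\sim2\ln L/L$. For fixed $\eta>0$ it also follows that
\begin{equation}
\lambda(r)/r=\ell+Dr\{1+o(1)\}\qquad(r\to0,\ r\ge(1+\eta)s_*).\label{lam}
\end{equation}

\textit{Slowly varying tails.} Let $G_\epsilon$ be the operator $Q$ for the greedy rule $x'=c(x+by)$, $y'=ce^\epsilon y$. For a tail $u$ with density $\rho=-u'$, and with $y=x-\ell$,
\begin{equation}
G_\epsilon[u](x)=u(y)+\int_{y-\epsilon}^yu\rho
+\int_0^\infty dz\int_0^{\ln(1+be^{-z})}dz'\,\rho(y-z')\rho(y-z'-z).\label{G}
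\end{equation}
The first two terms equal $\frac12\{2u(y)-u(y)^2+u(y-\epsilon)^2\}$, which is the result for $b=0$ at the same $\epsilon$. The last term is $\frac12\PP(X_>\le e^y<X_>+bX_<)$.

Let $u(x)=\phi(\beta x)$, where $\phi$ and its first three derivatives are bounded, and let $\epsilon=O(\beta)$. Since $\int_0^\infty(1+z)\ln(1+be^{-z})dz<\infty$, Taylor's formula gives
\begin{equation}
G_\epsilon[u]-u=-\beta(\ell+\epsilon\phi)\phi'+D\beta^2(\phi''+\theta\phi'^2)+O(\beta^3).\label{taylor}
\end{equation}
Suppose that $\phi'=-F(\phi)$ with $F$ smooth. Then $|\phi''|$ and $|\phi'''|$ are at most $C|\phi'|$, and the remainder is $O(\beta^3|\phi'|)$. Thus, uniformly in $x$,
\begin{equation}
G_\epsilon[u]-u=\big\{\ell+\epsilon\phi+D\beta(F'+\theta F)+O(\beta^2)\big\}\rho.\label{speed}
\end{equation}
For fixed $k\ge1$ we choose
\[
F_k(\phi)=\int_0^\phi e^{-\theta(\phi-z)}(k-z/J)\,dz.
\]
When $\epsilon=D\beta/J+O(\beta^2)$, the braces in Eq.~(\ref{speed}) become $\ell+kD\beta+O(\beta^2)$. By the definition of $J$, $F_1$ is positive on $(0,1)$ and vanishes at $1$, while $F_k$ is positive on $(0,1]$ for $k>1$. Since $F_k'(0)=k$, the function $\phi(y)$ is of order $e^{-ky}$ as $y\to\infty$.

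\textit{Upper bound.} Put $\epsilon'=D\beta/J+\beta^2\ge\epsilon+\beta^2$. We have
\[
dax+ce^\epsilon y\le\max\{ce^{\epsilon'}y,\ (1+\beta^{-2})dax\}.
\]
Therefore every tail $w$ satisfies
\[
Q[w](x)\le G_{\epsilon'}[w](x)+w(x+L'),\qquad L'=-\ln\{(1+\beta^{-2})da\}\sim L.
\]
Fix $k>1$, and modify $F_k$ smoothly above $1$ so that it has a zero. Then $\phi$ is bounded. Let $u(x)=\phi(\beta x)$ and $w=\min(1,u)$. Since $\epsilon'>0$, this truncation decreases each term of Eq.~(\ref{G}). At points where $w<1$,
\[
w(x+L')\le Ce^{-k\beta L'}\rho(x)/\beta=o(\beta)\rho(x),
\]
because $e^{-k\beta L'}\le L^{-2k+o(1)}=o(\beta^2)$. So $w(x-vt)$ is a supersolution with $v=\ell+kD\beta+o(\beta)$. As $k>1$ is arbitrary, Eq.~(\ref{super}) gives $\gamma\le\ell+D\beta+o(\beta)$. By Eq.~(\ref{lam}), $\limsup s/\beta\le1$.

\textit{Lower bound.} Suppose that $s\le k\beta$ along a sequence, with $k<1$. Since $s\ge s_*$, we eventually have $\beta=J\epsilon/D$. Each output of the AMI rule is at least $1-a$ times that of the greedy rule. This factor changes $\ell$, and the braces in Eq.~(\ref{speed}), by $O(a)=o(\beta)$.

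With $F=F_1$, the tail $\phi(\beta(x-vt))$ is therefore a subsolution for some $v=\ell+D\beta-o(\beta)$. Its moments of order below $\beta$, and hence below $s$, are finite. Theorem~\ref{t:base}(iii) gives $\gamma\ge v$. But for $k<k'<1$, Eq.~(\ref{lam}) gives
\[
\gamma=\frac{\lambda(s)}s\le\frac{\lambda(k'\beta)}{k'\beta}=\ell+k'D\beta+o(\beta),
\]
a contradiction. Thus $s\sim\beta$. Equation~(\ref{lam0}) at $r=s$ supplies the matching lower bound on $\gamma$. $\square$

\section{Summary and Discussions}

The transcendental equation of Ref.~\cite{FOY} is correct for all $0<a<1$. Its largest root is the exponent of the similarity solution constructed here, and it is also the order at which the moments of the time-dependent solution change their law of growth. The continuity of $s$, assumed there, has been proved.

The rule that minimizes the growth rate exactly when $s\le1$ is correct along a whole ray only if $\Delta=0$. For $\Delta>0$ the minimum is selected in a larger region, and for $\Delta<0$ in a smaller one. Table~\ref{tab} collects the cases. Near the greedy limit, Eq.~(\ref{explicit}) gives the crossover explicitly. It shows that the exchange rate of the poorer particle can control the tail even when the scaled PDF has an infinite mean.

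\begin{table}[h]
\caption{\label{tab}Growth rate and tail of the scaled PDF when $s<\infty$.}
\begin{ruledtabular}
\begin{tabular}{lll}
Region&Growth rate&Tail of $\Psi(z)$\\ \hline
$\Delta\ge0$, $s_*<1$&$\gamma=\gamma_*$&$z^{-1-s_*}\ln z$\\
$\Delta=0$, $s_*\ge1$&$\gamma=\lambda(1)$&$z^{-1-s}$\\
$\Delta>0$, near $s_*=1$&$\gamma=\gamma_*$&$z^{-1-s_*}\ln z$\\
$\Delta<0$, $s_*\ge1$ or near $s_*=1$&$\gamma>\gamma_*$&$z^{-1-s}$ with $s>s_*$
\end{tabular}
\end{ruledtabular}
\end{table}

All results concern the master equation, that is, infinitely many particles. We have not proved that the profile is unique or that the rescaled law converges to it, and none of our statements relies on either property. We have no closed form for the entire boundary of the region $\gamma=\gamma_*$. At $a=0$, the cases $d(1-b)>c$ and $d(1-b)=c=1$ are not treated.

\appendix*
\section{Limit laws of greedy exchange Processes}

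Let $a=0$ and $0<b<1$, and keep the notation of Eqs.~(\ref{not1}) and (\ref{not2}). For $\epsilon<0$, Refs.~\cite{IKR,FOY} found the non-normalizable solution $1/(|\epsilon|zt)$. Reference~\cite{FOY} also observed a steeper far tail for $c>1$ and left its analysis open.

The closest rigorous work concerns discrete-time recursions on trees, namely the min-plus tree \cite{AC}, hipster random walks \cite{hipster}, and random homogeneous systems \cite{CDS}. The last paper conjectures a uniform limit law for a related class. We take from Ref.~\cite{hipster} the idea of treating the recursion as a monotone scheme for a differential equation.

\begin{theorem}
Let $X_0>0$ almost surely.

(i) If $d(1-b)<c$, then $t^{-1}\ln X_t$ converges in law to the uniform distribution on $[\ln\{d(1-b)\},\ln c]$.

(ii) If $d(1-b)=c\ne1$, then, with $\bar\Phi$ the standard Gaussian tail,
\begin{equation}
\PP\big(\ln X_t>\ell t+|\ell|\sqrt t\,y\big)\to\frac1\theta\ln\big\{1+(e^\theta-1)\bar\Phi(y)\big\}.
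\end{equation}

(iii) Let $d(1-b)\le c\ne1$, and let all positive moments of $X_0$ be finite. Then $t^{-1}\ln\E X_t^r\to c^r-1$ for all $r>0$. For $v>\ell$ with $v/\ell>0$,
\begin{equation}
-\frac1t\ln\PP(X_t>e^{vt})\to\frac v\ell\ln\frac v\ell-\frac v\ell+1.\label{poisson}
\end{equation}
\end{theorem}

In Eq.~(\ref{diff}) we now have $B_1(x)\subset\{cy\le e^x\}$ and $B_2(x)\subset\{ce^\epsilon y>e^x\}$. These sets are disjoint for $\epsilon\le0$, so $G_\epsilon[u]-G_\epsilon[w]\le\sup(u-w)_+$. Let $u$ solve Eq.~(\ref{master}), and let the tails $w$ solve it up to a uniform error $e_0$. Gronwall's inequality gives
\begin{equation}
\sup(u-w)_+(t)\le\sup(u-w)_+(0)+e_0t,\label{contract}
\end{equation}
and likewise for $w-u$.

Let $\phi_0$ decrease smoothly from $1$ to $0$ on $[\eta,2\eta]$ for upper bounds, and on $[-2\eta,-\eta]$ for lower bounds. With $w(0,x)=\phi_0(\beta x)$, the relevant initial term in Eq.~(\ref{contract}) tends to zero as $\beta\to0$.

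For (i), solve $\phi_\tau+(\ell+\epsilon\phi)\phi_y=0$ from $\phi_0$. Since $\epsilon\phi_0'\ge0$, the characteristics spread apart and the solution stays smooth. By Eq.~(\ref{G}), $w=\phi(\beta t,\beta x)$ has error $O(\beta^2)$, so the accumulated error at $t=1/\beta$ tends to zero. At $\tau=1$, a level $\phi\in(0,1)$ lies within $2\eta$ of $\ell+\epsilon\phi$. Letting $\beta\to0$ and then $\eta\to0$ proves (i).

For (ii), solve $\phi_\tau=D(\phi_{yy}+\theta\phi_y^2)$ from $\phi_0$. By the Cole--Hopf transformation, $e^{\theta\phi}$ obeys the heat equation with diffusion constant $D$. By Eq.~(\ref{taylor}), $w=\phi(\beta^2t,\beta(x-\ell t))$ has error $O(\beta^3)$, which is again negligible at $t=\beta^{-2}$. As $\eta\to0$, $e^{\theta\phi(1,y)}$ tends to $1+(e^\theta-1)\bar\Phi(y/|\ell|)$. This proves (ii).

For (iii), take the truncated barrier of Sec.~III\,D with $k=2$ and any small $\beta$. It is a supersolution because $\epsilon\le\epsilon'$, and it gives $\Lambda(\beta)/\beta\le\ell+O(\beta)$. Equation~(\ref{convex}) remains valid for $p_2=0$, and $\lambda(r)=c^r-1>r\ell$. Hence $\Lambda(r)\le\lambda(r)$. The test function $\psi$ of Step 5 gives the matching lower bound for any $0<r'<r$. Indeed, its edge moves faster than $\ell$ for small $\eta$, and (i) and (ii) replace Theorem~\ref{t:base}(iii).

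Finally, write $v=\lambda'(r)=\ell c^r$. Markov's inequality gives a decay rate of at least $rv-\lambda(r)$, which is the right side of Eq.~(\ref{poisson}). For $r'>r$, the moment asymptotics show that $t^{-1}\ln X_t$ concentrates at $\lambda'(r')>v$ under the law weighted by $X_t^{r'}$. So the decay rate is at most $r'\lambda'(r')-\lambda(r')$, and $r'\downarrow r$ finishes the proof. $\square$

Part (i) is the $1/(zt)$ law in integrated form. Its upper cutoff grows at the rate $\ln c$, which for $c\ne1$ is smaller than the rate $c-1$ of the mean used in Ref.~\cite{FOY}. Beyond the cutoff the tail is of log-Poisson type. Its logarithmic slope $\ell^{-1}\ln(v/\ell)$ varies with $v$, so it has no fixed power-law exponent.

\end{document}
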